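\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}
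\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Points of maximal multiplicity on theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14K25, 14J17, Secondary: 14F10, 14F18}
\keywords{Theta divisors, minimal exponent, higher multiplier ideals, twisted Hodge modules, Hard Lefschetz theorem.}

\begin{abstract}
We study points of multiplicity greater than $g/2$ on irreducible theta divisors in dimension $g\geq 6$. We prove that every such point lies on a curve along which the minimal exponent is at most $3$. If the other singularities of the theta divisor are $2$-Du Bois, then the theta divisor has ordinary double points along a subvariety of dimension exactly $g-6$, and it is singular at exponentially many points of order two. This gives new cases of the strong form of Casalaina-Martin's conjecture. The proof uses the Hard Lefschetz theorem and the vanishing theorem for twisted Hodge modules to derive a system of differential equations for the theta function.
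\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be an indecomposable complex principally polarized abelian variety (p.p.a.v.) of dimension $g$, and let $\Sing_m(\Theta)$ be the set of points of multiplicity at least $m$. Casalaina-Martin \cite[Question 4.7]{CM08} asked whether $\dim\Sing_m(\Theta)\leq g-2m+1$ for all $m\geq 2$. Schnell and Yang \cite[Conjecture 1.11]{SY} state a version that also describes the case of equality.

\begin{conjecture}\label{conj}
One has $\dim \Sing_m(\Theta)\leq g-2m$ for all $m\geq 2$, except for hyperelliptic Jacobians and intermediate Jacobians of smooth cubic threefolds.
\end{conjecture}

They prove this when the center of minimal exponent is a curve. The case $m=2$ was recently settled by Meng--Popa \cite{MeP} and Huang--Jiang \cite{HJ}. Meng and Popa also show that the generic vanishing conjecture of Pareschi and Popa implies Conjecture \ref{conj} with one exception, namely a single point of multiplicity $(g+1)/2$. In that case the first Hodge ideal of $\Theta$ is the ideal of a reduced point. Since every p.p.a.v.\ contains such a subscheme, classifying subschemes gives no further information. This exceptional case is the subject of the present paper.

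\subsection{Singularities forced by a point of maximal multiplicity}
Write $\ta_y$ for the minimal exponent of $\Theta$ at $y$. The condition $\ta_y\geq 3$ means that $\Theta$ is $2$-Du Bois at $y$ \cite{MOPW,JKSY}. Our main result says that, in dimension $g\geq6$, a point of maximal multiplicity creates other singularities of a specific kind.

\begin{thm}\label{thm: main}
Let $(A,\Theta)$ be an indecomposable p.p.a.v.\ of dimension $g\geq 6$, and suppose that $\mult_x\Theta>g/2$. Let $Z$ be the connected component of $\{y\in\Theta\mid \ta_y\leq 3\}$ that contains $x$. Then at least one of the following holds.
\begin{enumerate}
\item There is a point $y\in Z\setminus\{x\}$ with $\ta_y<3$.
\item We have $\dim Z=g-6$, and at some point of $Z$ the divisor $\Theta$ has the local analytic equation $u_1^2+\dots+u_6^2=0$.
\end{enumerate}
\end{thm}

Nothing is assumed about the tangent cone at $x$, about the singularities outside $Z$, or about the endomorphisms of $A$.

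\begin{corollary}\label{cor: main}
Let $(A,\Theta)$ be an indecomposable p.p.a.v.\ of dimension $g\geq 6$.
\begin{enumerate}
\item If $\ta_y>3$ on a punctured neighborhood of $x$, then $\mult_x\Theta\leq g/2$.
\item Conjecture \ref{conj} holds if $\dim\Sing(\Theta)\leq g-7$ and $\Theta$ is $2$-Du Bois outside at most one point.
\end{enumerate}
\end{corollary}

The cubic threefold shows that (1) fails for $g=5$. For isolated singularities and large $g$, stronger bounds on the multiplicity come from Seshadri constants \cite[Theorem 29.5]{MP} or from the degree of the Gauss map \cite{CGS}. Those bounds do not apply to a special point on a positive-dimensional component of the singular locus.

\subsection{Differential equations for the theta function}
Theorem \ref{thm: main} is deduced from the following result. Let $\theta$ be a theta function with divisor $\Theta$, normalized as in Set-up \ref{setup} below, and put $L_{ij}=\pd_i\pd_j\log\theta$. Repeated indices are always summed.

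\begin{thm}\label{thm: equations}
Let $(A,\Theta)$ be an indecomposable p.p.a.v.\ of dimension $g\geq 6$. Suppose that $\mult_x\Theta>g/2$, and that $\ta_y\geq 3$ on a punctured neighborhood of $x$. Then there are meromorphic functions $T_{ij}=T_{ji}$ and $\rho$ in $H^0(A,\cO_A(2\Theta))$ such that
\begin{equation}\label{eq: system}
\pd_jT_{ij}=0,\qquad T_{ij}\,dL_{ij}-L_{ij}\,dT_{ij}=d\rho,
\end{equation}
and such that the $\theta^2T_{ij}$ vanish at $x$ but $\theta^2\rho$ does not. Moreover, $\Theta$ has odd multiplicity $\geq 3$ at no fewer than $2^g/(g^2+g+2)$ points of $x+A[2]$.
\end{thm}

\subsection{Outline of the proof}
Musta\c{t}\u{a} and Popa \cite[\S29]{MP} bound multiplicities by playing a vanishing theorem against the fact that $|2\Theta|$ does not separate tangent vectors at the origin. We start from the same fact. For multiplicity $(g+1)/2$ it yields classes in $I\!H^{g}(\Theta)$ that do not come from $A$. The dual classes in $I\!H^{g-2}(\Theta)$ are the rows of the matrix $T$ (\S\ref{sec: T}). The vanishing theorem for twisted Hodge modules \cite{SY} forces $T$ to vanish along the bad singularities away from $x$, and strictness of the Hodge filtration then gives the second equation in \eqref{eq: system} (\S\ref{sec: equation}). That equation produces a second family of classes in $I\!H^{g-2}(\Theta)$. By the Hard Lefschetz theorem, these must be detected at the singularities. The contribution of $x$ is annihilated by $g-5$, and the only other contribution comes from ordinary double points in codimension six (\S\ref{sec: application}). The description of abelian functions through the de Rham complex of $\cO_A(\ast\Theta)$ goes back to Nakayashiki; see \cite{NS}.

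We stress that the paper does not classify the points of multiplicity $(g+1)/2$, and so does not settle Conjecture \ref{conj}. Case (1) of Theorem \ref{thm: main} contains the hyperelliptic Jacobians of odd genus, and we do not show that it contains nothing else. Nor do we claim that case (2) is empty.

\section{Higher multiplier ideals and Hodge modules}

We use left $\sD$-modules and the analytic topology. In \S\ref{sec: V} and \S\ref{sec: point}, $\theta$ is a holomorphic function of $z_1,\dots,z_g$ whose divisor $\Theta$ has minimal exponent $>1$. We write $\theta_i,\theta_{ij},\dots$ for its derivatives and set $J=(\theta,\theta_1,\dots,\theta_g)$.

\subsection{The microlocal $V$-filtration}\label{sec: V}
Let $\tilde B=\cO[\pd_t,\pd_t^{-1}]\delta$ be Saito's microlocal module \cite{Sa94}, with $\pd_i\delta=-\theta_i\pd_t\delta$ and $t\delta=\theta\delta$. It is filtered by $F_k=\bigoplus_{j\leq k}\cO\pd_t^j\delta$ and by $\sD$-submodules $V^\alpha$ with $\pd_tV^{\alpha+1}=V^\alpha$. On $G^\alpha=V^\alpha/V^{>\alpha}$ the operator $\pd_tt-\alpha$ is nilpotent, and $W$ denotes its monodromy filtration. Put $\cV^\alpha=\gr_0^FV^\alpha\subseteq\cO$. These are the higher multiplier ideals: $\cV^{k-a}=\mathcal I_{k,a}(\Theta)$ for $a\geq-1$ \cite[Corollary 3.8]{SY}.

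Let $M=\cO(\ast\Theta)$, with Hodge filtration $F_kM=I_k\cdot\theta^{-k-1}$. Let $P\subseteq M/\cO$ be the intersection complex of $\Theta$, let $N\subseteq M$ be its preimage, and let $C=M/N$. We need the following standard facts.

\begin{enumerate}
\item[(V1)] Near $y$, the conditions $\alpha\leq\ta_y$, $\delta\in V^\alpha$ and $\cV^\alpha=\cO$ are equivalent, and $J\cV^\alpha\subseteq\cV^{\alpha+1}$ \cite{Sa16}. In particular $J\subseteq\cV^{>2}$. If $\alpha<\ta_y+1$, then $F_{-1}\tilde B\subseteq V^{>\alpha}$, so $\psi\in\cV^\alpha$ if and only if $\psi\delta\in V^\alpha$.
\item[(V2)] We have $\gr^F_kG^\alpha=\cV^{\alpha+k}/\cV^{>\alpha+k}$, and the symbol of $\pd_j$ acts as $-\theta_j$. Up to a shift of $F$, each $\gr^W_rG^\alpha$ is a polarizable complex Hodge module \cite[Proposition 1.8]{SY}.
\item[(V3)] We have $I_k+(\theta)=\cV^{k+1}+(\theta)$, and $\psi\delta\in V^{k+1}$ implies $\psi\in I_k$ \cite{Sa16,MP2}. In particular $I_1=\cV^2$, and $I_2=\cV^3$ wherever $\ta\geq2$.
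\item[(V4)] The module $\Q^H_\Theta[g-1]$ is the kernel of $\mathrm{can}$ on the unipotent nearby cycles. Its graded pieces are therefore $\cV^{>k+1}/\theta\,\cV^{>k}$ \cite[Proposition 3.7]{SY}, and the surjection to $\gr_k^FP$ sends $\psi$ to a constant multiple of $\psi/\theta^{k+1}$ (compare \cite{Ol}). In particular $F_0N=\cO\theta^{-1}$ and $F_1N=\cV^{>2}\theta^{-2}$, and $\theta^{-k}\in N$ wherever $\ta>k$.
\end{enumerate}

\subsection{Modules supported at a point}\label{sec: point}
Let $\fm$ be the ideal of the origin. For a mixed Hodge module $Q$, let $Q_0$ be the largest submodule and $\Delta(Q)$ the largest quotient supported at the origin. Recall that the reduced ideal of the support of $Q$ maps $F_kQ$ into $F_{k-1}Q$ \cite[3.2.6]{Sa88}.

\begin{lemma}\label{lem: point}
If $F_{k-1}Q=0$ near the origin, then $F_kQ_0\to\Delta(Q)$ is injective.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of the origin. The kernel of $Q_0\to\Delta(Q)$ is a quotient of $i_*H^{-1}i^*(Q/Q_0)$. Restriction to a coordinate hyperplane is the cone of $\mathrm{can}=\pd_j$ \cite[2.24]{Sa90}, and $\pd_j$ raises $F$ by one. So $H^0$ of such a restriction preserves the vanishing of any step of $F$, and $H^{-1}$ improves it by one step. Hence $F_k\,i_*H^{-1}i^*(Q/Q_0)=0$, and we conclude by strictness.
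\end{proof}

Let $K$ be the stalk of $M/\sum\pd_iM$ at the origin, and denote the class of a germ by $\res$. Then $\Delta(M)=\C[\pd]\otimes K$ and $F_kK=\res(F_kM)$. The module $N$ maps to zero in $\Delta(M)$, so $F_0\Delta(M)=0$. If $I_1=\fm$, then (V3) gives $\fm\cV^3\theta^{-3}\subseteq\fm F_2M+F_1M$, and therefore
\begin{equation}\label{eq: res}
\res(\fm\,\cV^3\theta^{-3})\subseteq F_1K,\qquad \res(\fm^2\,\cV^3\theta^{-3})=0.
\end{equation}

\begin{lemma}\label{lem: upper}
If $\mult_0\Theta=m\geq4$ and $g=2m-1$, then $\cV^{>2}\subseteq\fm^2$ and $\cV^3\subseteq\fm^m$.
\end{lemma}

\begin{proof}
By semicontinuity \cite[Theorem 4.1]{SY}, we may assume that the leading form $f$ of $\theta$ defines a smooth projective hypersurface. Then $I_1=\fm$ \cite[Theorem D]{MP}, and $K$ is the top cohomology of the complement of that hypersurface. For $\psi\in\fm^{km-g}$, the class $\res(\psi/\theta^k)$ is the Griffiths class of the part of $\psi$ of degree $km-g$.

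Nonzero linear forms have nonzero class, and $\res(F_1N)=0$. This gives the first inclusion. Now let $\psi\in\cV^3$ have leading form $p$ of degree $n<m$, and let $q$ be any form of degree $m+1-n\geq2$. By \eqref{eq: res}, the class of $pq/f^3$ is zero. By the theorems of Griffiths and Macaulay \cite[Chapter 6]{Vo}, $pq$ lies in the Jacobian ideal of $f$ for every $q$, and hence so does $p$. Thus $n=m-1$ and $p=\pd_vf$ for a vector $v\neq0$. But then $pq/f^3$ has the same class as $\pd_vq/2f^2$, which is nonzero for suitable $q$.
\end{proof}

\subsection{Cohomology and vanishing on abelian varieties}
Let $\fa$ be the Lie algebra of $A$. For a mixed Hodge module $Q$ on $A$, we write the de Rham complex as
\[
F_k\DR(Q)=\bigl[\cdots\to\textstyle\bigwedge^2\fa\otimes F_{k-2}Q\to\fa\otimes F_{k-1}Q\to F_kQ\bigr].
\]
It ends in degree $0$, and the last map is the divergence. We abbreviate $\HH^i(A,\DR Q)$ to $H^i(Q)$. Thus global sections of $Q$ define classes in $H^0(Q)$, and divergence-free vector fields define classes in $H^{-1}(Q)$. Saito's vanishing theorem \cite[2.33]{Sa90} gives
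\begin{equation}\label{eq: Saito}
\HH^{i}\bigl(A,\gr^F_k\DR(Q)\otimes\cO_A(-\Theta)\bigr)=0\qquad\text{for } i<0.
\end{equation}
Likewise, if $Q$ is an $a\Theta$-twisted polarizable Hodge module with $a\in\Q_{<0}$, then
\begin{equation}\label{eq: twisted}
\HH^{i}\bigl(A,\gr^F_k\DR(Q)\bigr)=0\qquad\text{for } i<0.
\end{equation}
This is the dual form of \cite[Theorem 1.7]{SY} and has the same proof: after an isogeny $a\Theta$ becomes integral, and Saito's theorem applies.

\section{A symmetric matrix of abelian functions}\label{sec: T}

\begin{setup}\label{setup}
From now on, $(A,\Theta)$ and $x$ are as in Theorem \ref{thm: equations}, and $m=\mult_x\Theta\geq4$. By \cite{EL}, $\Theta$ has rational singularities, so $\ta>1$ everywhere. By \cite[Theorems E and 28.2]{MP}, we have $I_1\subseteq\fm_x^{\min(m-1,2m-g)}$, and
\begin{equation}\label{eq: MP}
H^i(A,F_kM\otimes\mathcal L)=0\qquad\text{for } i>0,\ k\geq0,\ \mathcal L\in\mathrm{Pic}^0(A).
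\end{equation}
For $k=1$ this implies that the zero scheme of $I_1$ is integral \cite{MeP,HJ}. It contains $x$ as an isolated point. Hence
\[
I_1=\fm_x,\qquad g=2m-1,\qquad \ta_y\geq2\ \text{ for all } y\neq x.
\]
Since $x$ is unique, $\Theta$ is symmetric about $x$, and we take $x=0$. Choose linear coordinates $z_i$ that are orthonormal for the polarization, and let $\theta$ be the canonical theta function of $\Theta$. It is even or odd, and we call its leading form $f$. Sections of $\cO_A(2\Theta)$ are written $s/\theta^2$, and every such $s$ is even.

The functions $\zeta_i=\theta_i/\theta$ have constant periods, and $d\zeta_i$ represents the class $\eta_i=\pi[d\bar z_i]\in H^{0,1}(A)$. Multiplication by $\eta_i$ maps $F_kH^j(Q)$ to $F_kH^{j+1}(Q)$, and multiplication by $dz_i$ maps it to $F_{k-1}H^{j+1}(Q)$. The class $\ell=\eta_i\,dz_i$ is a nonzero multiple of the polarization.
\end{setup}

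Let $N'$ be the kernel of $M\to\Delta(M)$.

\begin{lemma}\label{lem: F1}
The map $\psi\mapsto\res(\psi/\theta^2)$ embeds $\fm/\fm^2$ into $K$, and $F_1N'=\fm^2(2\Theta)$. A class in $F_2H^0(C_0)$ whose image lies in $F_1K$ belongs to $F_1H^0(C_0)$.
\end{lemma}

\begin{proof}
We have $F_0C=0$, and near the origin $F_1C=\fm/\cV^{>2}$ is supported at the origin. By Lemma \ref{lem: point} it embeds into $F_1\Delta(M)=F_1K$, which is killed by $\fm$. Together with Lemma \ref{lem: upper}, this gives $\cV^{>2}=\fm^2$ near the origin and proves the first sentence. It also shows that $Q=N'/N$ has $F_1Q=0$ near the origin. Since $\Delta(Q)=0$, Lemma \ref{lem: point} gives $F_2Q_0=0$. But $Q_0$ is the kernel of $C_0\to\Delta(M)$, so the last claim follows by strictness.
\end{proof}

\subsection{Construction}
For a matrix $T_{ij}=s_{ij}/\theta^2$, put $\varphi_i=\frac12\pd_js_{ij}$. The equation $\pd_jT_{ij}=0$ is equivalent to
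\begin{equation}\label{eq: log}
s_{ij}\theta_j=\varphi_i\theta.
\end{equation}

\begin{prop}\label{prop: T}
There is a symmetric matrix $T_{ij}=s_{ij}/\theta^2$ of global sections of $F_1N$, with $\pd_jT_{ij}=0$, that has the following properties.
\begin{enumerate}
\item The classes $\Omega_i\in F_2H^{-1}(P)$ of its rows do not lie in $F_1H^{-1}(P)$.
\item The linear parts of $\varphi_1,\dots,\varphi_g$ at the origin are linearly independent.
\item Away from the origin, $\varphi_i\in\cV^{>2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify $\gr_k^FH^i(P)$ with the Hodge component of type $(g-1-k,k+i)$ in $H^i(P)=I\!H^{g-1+i}(\Theta)$, and write $\langle\ ,\ \rangle$ for the sesquilinear intersection pairing. We call a class even or odd according to the action of $-1$. As $g$ is odd, $H^i(\cO)=H^{g+i}(A,\C)$ is even exactly when $i$ is odd. For $i\geq1$ the map $H^i(\cO)\to H^i(N)$ is zero, because the Gysin map onto $H^{g+i}(A,\C)$ is surjective.

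\emph{Step 1: the classes $\Omega_i$.} The system $|2\Theta|$ is base point free and consists of even functions. By Lemma \ref{lem: F1},
\[
\gr_1^FH^1(N')=H^1(A,\fm^2(2\Theta))=\fm/\fm^2.
\]
These classes are even, and they lift to $H^1(N)$ because they come from sections of $F_1C_0$. Since $H^1(N')$ and $H^1(N'/\cO)$ have the same even part, we obtain a surjection from the even part of $\gr_1^FH^1(P)$ onto $\fm/\fm^2$. Let $\lambda_i$ be the coefficient of $z_i$, extended by zero on the odd part. Define even, linearly independent classes $\Omega_i\in\gr_2^FH^{-1}(P)$ by $\lambda_i=\langle\,\cdot\,,\Omega_i\rangle$.

\emph{Step 2: symmetry.} Any odd class $\sigma\in\gr_1^FH^0(P)$ lifts to $F_1H^0(N)$, and so is represented by a global section $s/\theta^2$ of $F_1N$. The class $\eta_j\sigma$ is represented by the \v Cech coboundary of the local sections $\pd_js/2\theta^2$ of $\cO_A(2\Theta)$. With a suitable choice of sign, we therefore have
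\begin{equation}\label{eq: jet}
\lambda_i(\eta_j\sigma)=\tfrac12\,\pd_i\pd_js(0).
\end{equation}
This is symmetric in $i$ and $j$. Up to a fixed constant, $\eta_j$ is adjoint to $dz_j$, and so $dz_j\,\Omega_i=dz_i\,\Omega_j$.

\emph{Step 3: representatives.} Being even, $\Omega_i$ lifts to $F_2H^{-1}(N)$. Since $F_0N=\cO_A(\Theta)$ has no higher cohomology, it is represented by a divergence-free vector field $T_{ij}\pd_j$ with coefficients in $H^0(A,F_1N)$. By Step 2, $T_{ij}-T_{ji}$ has class zero in $H^0(P)$. It thus lies in the image of $F_1H^0(\cO)$ in $F_1H^0(N)=H^0(A,F_1N)$. This means that
\[
T_{ij}-T_{ji}=a_{ijkl}L_{kl}+a_{ij}
\]
with constants that are skew in $i,j$. The tensor $c_{ijkl}=\frac12(a_{ijkl}-a_{ikjl}-a_{jkil})$ is skew in $j,k$ and satisfies $c_{ijkl}-c_{jikl}=a_{ijkl}$. Subtracting $c_{ijkl}L_{kl}+\frac12a_{ij}$ from $T_{ij}$ makes the matrix symmetric and keeps it divergence-free. The classes in $H^{-1}(P)$ do not change, because $c_{ijkl}L_{kl}=\pd_k(c_{ijkl}\zeta_l)$ and $\zeta_l$ is a global section of $P$. This proves (1).

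\emph{Step 4: proof of (2).} The space $F_0H^3(P)$ embeds into $H^4(\cO)$, so it is odd. Hence $\ell^2\Omega_i=0$, and the $\Omega_i$ are primitive. By \eqref{eq: jet},
\[
\langle\ell\,\Omega_i,\Omega_k\rangle=\lambda_k(\eta_j[T_{ij}])=\pd_k\varphi_i(0).
\]
This matrix is invertible by the Hodge--Riemann relations.

\emph{Step 5: proof of (3).} Let $P'\to P$ be dual to $P\to N'/\cO$. By construction, $\Omega_i$ is orthogonal to the kernel of $H^1(P)\to H^1(N'/\cO)$. It therefore lifts to $H^{-1}(P')$, and by strictness to $F_2H^{-1}(P')$. Away from the origin, $P'$ is $\Q^H_\Theta[g-1]$. By (V4), $P'\to P$ is there an isomorphism on $\gr_0^F$ and $\gr_1^F$. So $s_{ij}\pd_j$ is a cycle in $\gr^F_2\DR(P')$, which says that $s_{ij}\theta_j\in\theta\,\cV^{>2}$. Now use \eqref{eq: log}.
\end{proof}

Put $X_i=s_{ij}\pd_j$. For any holomorphic function $\psi$, equation \eqref{eq: log} gives the following identity in $\tilde B$:
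\begin{equation}\label{eq: key}
\pd_j(s_{ij}\psi\,\delta)=X_i(\psi)\,\delta+(2-\pd_tt)\,\varphi_i\psi\,\delta.
\end{equation}

\subsection{Local properties at the origin}

\begin{prop}\label{prop: origin}
After rescaling $T$, we have $s_{ij}\equiv z_iz_j \bmod\fm^4$ and $\varphi_i\equiv mz_i\bmod\fm^3$. Moreover, $\fm^{m+1}\subseteq I_2$ near the origin.
\end{prop}

\begin{proof}
For $\alpha<3$, the complex
\[
\textstyle\bigwedge^2\fa\otimes\gr^F_{-1}G^\alpha\to\fa\otimes\gr^F_0G^\alpha\to\gr^F_1G^\alpha
\]
is exact in the middle near the origin. Indeed, it is enough to check this on each summand with strict support of each $\gr_r^WG^\alpha$. If the support has positive dimension, then $F_0$ of the summand is supported at the origin and hence zero. If the support is the origin, we have the Koszul complex of a free module.

By \eqref{eq: log}, the vector field $\Xi_{ij}=\varphi_iX_j-\varphi_jX_i$ annihilates $\theta$. Apply the exactness successively at the finitely many jumping numbers $\alpha<3$, and note that $\fm\theta_l=\cV^2\theta_l\subseteq\cV^3$. We find constants $c_{ijkl}$ with
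\[
\Xi_{ij}(z_k)\equiv c_{ijkl}\theta_l \mod \cV^3.
\]
We claim that these constants vanish. Let $w_i$ be the linear part of $\varphi_i$. Fix $k$ and three distinct indices $h,i,j$, and consider the linear vector field
\[
\xi=(w_hc_{ijkl}+w_ic_{jhkl}+w_jc_{hikl})\,\pd_l .
\]
From $\varphi_h\Xi_{ij}+\varphi_i\Xi_{jh}+\varphi_j\Xi_{hi}=0$ we get $\xi(\theta)\in\fm\cV^3$. For every linear form $w$, \eqref{eq: res} and integration by parts give
\[
0=2\res\bigl(w\,\xi(\theta)/\theta^3\bigr)=\res\bigl((\xi(w)+w\tr\xi)/\theta^2\bigr).
\]
By Lemma \ref{lem: F1}, $\xi$ acts on linear forms as $-\tr\xi$, and so $\xi=0$. Since $w_h,w_i,w_j$ are independent, the claim follows.

Lemma \ref{lem: upper} now shows that $\Xi_{ij}$ has coefficients in $\fm^4$. The quadratic parts $q_{ij}$ of the $s_{ij}$ therefore satisfy $w_iq_{jk}=w_jq_{ik}$. As $q$ is symmetric and the $w_i$ are coordinates, $q_{ij}=c\,w_iw_j$ for a constant $c$. Write $w=Bz$. The relation $\pd_jq_{ij}=2w_i$ becomes $c(B+\tr B)=2$, so $c\neq0$ and $B$ is scalar. Rescaling gives $q_{ij}=z_iz_j$ and $w_i=\frac{g+1}2z_i=mz_i$. The congruences follow because the $s_{ij}$ are even.

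Finally, $\delta\in V^3$ on a punctured neighborhood of the origin, so $\fm^n\delta\subseteq V^3$ for $n\gg0$. Suppose that $n\geq m+1$ and $\fm^{n+1}\delta\subseteq V^3$. For $\psi$ homogeneous of degree $n-1$, identity \eqref{eq: key} gives
\[
\Bigl(\pd_tt-2-\frac{n-1}m\Bigr)z_i\psi\,\delta\in V^3 .
\]
The operator in parentheses is invertible on $G^\alpha$ for all $\alpha<3$. Hence $z_i\psi\delta\in V^3$. By descending induction $\fm^{m+1}\delta\subseteq V^3$, and we conclude by (V3).
\end{proof}

\subsection{Global properties away from the origin}

\begin{prop}\label{prop: away}
On $A\setminus\{0\}$, all the $s_{ij}$ and $\varphi_i$ belong to $\cV^3=I_2$.
\end{prop}

\begin{proof}
These functions generate a well-defined ideal sheaf on $A$. Suppose that the assertion fails. Let $\alpha$ be the largest number such that this ideal lies in $\cV^\alpha$ on $A\setminus\{0\}$. Then $2<\alpha<3$ by Proposition \ref{prop: T}. By (V1), $s_{ij}\delta$ and $\varphi_i\delta$ define sections of $F_0G^\alpha$, and $F_{-1}G^\alpha=0$, on $A\setminus\{0\}$. Let $r$ be the least integer such that all these sections lie in $W_r$. In $\gr_r^WG^\alpha$, identity \eqref{eq: key} reads
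\begin{equation}\label{eq: graded}
\pd_j[s_{ij}\delta]=(2-\alpha)[\varphi_i\delta].
\end{equation}

The set $\{\ta<3\}\setminus\{0\}$ is closed in $A$, by the hypothesis on $x$. Our sections lie in the direct summand $Q$ of $\gr^W_rG^\alpha$ supported on this set. Using $\pd_t^2$, we identify $G^\alpha$ with the nearby cycles of index $\alpha-2$. By \cite[Proposition 1.8 and \S3.1]{SY}, $Q$ is then a $(2-\alpha)\Theta$-twisted Hodge module on $A$, and its Hodge piece corresponding to $F_0Q$ is a subquotient of $\cO_A(2\Theta)$. So the $[s_{ij}\delta]$ are global sections of that piece, and all lower pieces vanish.

By \eqref{eq: graded}, each row of this matrix is a cycle of degree $-1$ in a graded de Rham complex of $Q$ that has no terms in degrees below $-1$. The vanishing theorem \eqref{eq: twisted} gives $[s_{ij}\delta]=0$. Then $[\varphi_i\delta]=0$ by \eqref{eq: graded}, which contradicts the choice of $r$.
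\end{proof}

\section{The differential equation}\label{sec: equation}

Define abelian functions
\[
E_{ik}=T_{ij}L_{jk}=\pd_j(\zeta_kT_{ij}),\qquad \kappa=E_{ii},\qquad \beta_k=T_{ij}\pd_kL_{ij}-L_{ij}\pd_kT_{ij}.
\]
Then $\beta_k=2\pd_iE_{ik}-\pd_k\kappa$. From \eqref{eq: log} and its divergence $s_{ij}\theta_{ij}=\theta\,\pd_j\varphi_j-\varphi_j\theta_j$, we obtain
\begin{gather}
E_{ik}=\frac{s_{ij}\theta_{jk}-\varphi_i\theta_k}{\theta^3},\qquad
\kappa=\frac{\theta\,\pd_j\varphi_j-2\varphi_j\theta_j}{\theta^3},\label{eq: kappa}\\
\beta_k=\frac{2(s_{ij}\theta_{ijk}-\varphi_j\theta_{jk}+\theta_j\pd_k\varphi_j)-\theta\,\pd_k\pd_j\varphi_j}{\theta^3}.\label{eq: beta}
\end{gather}
The point of \eqref{eq: beta} is that the poles of order greater than three have cancelled.

\subsection{Strictness of the Hodge filtration}

\begin{prop}\label{prop: equation}
After subtracting a constant symmetric matrix from $T$, we have $\beta_k=\pd_k\rho$ for a global section $\rho=r/\theta^2$ of $\cO_A(2\Theta)$ with $r(0)=m-2$.
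\end{prop}

\begin{proof}
By \eqref{eq: MP}, the subspace $F_kH^i(M)\subseteq H^i(M)$ is computed by the global sections of $F_k\DR(M)$. In particular $F_1H^{-1}(M)$ consists of the constant vector fields, and $H^0(A,F_1M)$ injects into $H^0(M)$. Deligne's splitting of the cohomology of $A\setminus\Theta$ gives decompositions $H^i(M)=\bigoplus_kH^i_k$ with $F_k=\bigoplus_{j\leq k}H^i_j$. They are compatible with products, so $\eta_jH^i_k\subseteq H^{i+1}_k$ and $dz_jH^i_k\subseteq H^{i+1}_{k-1}$.

The $H^{-1}_1$-components of the rows of $T$ form a constant matrix. It is symmetric, because its entries are the $H^0_0$-components of the $[T_{ij}]$. Subtracting it does not affect the results of \S\ref{sec: T}. The rows of $T$ now lie in $H_2^{-1}$, and therefore $[E_{ik}]\in H^0_2$.

Choose a global section $\rho_0=s_0/\theta^2$ with $s_0(0)=m-2$. We claim that $\beta_k-\pd_k\rho_0$ is a section of $F_2M$. Away from the origin this follows from \eqref{eq: beta}, Proposition \ref{prop: away} and $J\subseteq\cV^3$. At the origin, Proposition \ref{prop: origin} shows that the numerator in \eqref{eq: beta} is congruent modulo $\fm^{m+1}$ to
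\[
2\bigl((m-1)(m-2)-m(m-1)+m\bigr)\pd_kf=-2(m-2)\,\pd_kf .
\]
The same is true of $\theta^3\pd_k\rho_0$, and $\fm^{m+1}\subseteq I_2$. This proves the claim.

The function $\beta_k-\pd_k\rho_0$ is a divergence, so its class in $F_2H^0(M)$ is zero. Hence $\beta_k=\pd_iR_{ik}$ for functions $R_{ik}\in\delta_{ik}\rho_0+H^0(A,F_1M)$. Put
\[
Y_{ik}=E_{ik}-\tfrac12\delta_{ik}\kappa-\tfrac12R_{ik},
\]
so that $\pd_iY_{ik}=0$. We may change $R_{ik}\pd_i$ by any divergence-free vector field with coefficients in $H^0(A,F_1M)$. In this way we arrange that the class of $Y_{ik}\pd_i$ lies in $\bigoplus_{j\geq3}H^{-1}_j$. Then $[Y_{ik}]\in\bigoplus_{j\geq2}H^0_j$. The entries of the traceless part of $R$ are sections of $F_1M$ whose classes lie in $\bigoplus_{j\geq2}H_j^0$, so they vanish. Thus $R_{ik}=\delta_{ik}\rho$, as required.
\end{proof}

\subsection{Points of order two}

\begin{proof}[Proof of Theorem \ref{thm: equations}]
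Only the last assertion remains. Consider
\[
\omega(z,w)=\theta(z)^2\theta(w)^2\bigl(T_{ij}(z)L_{ij}(w)-L_{ij}(z)T_{ij}(w)+\rho(z)-\rho(w)\bigr).
\]
This is a skew-symmetric tensor of rank at most $g^2+g+2$ in the $2^g$-dimensional space of second order theta functions. It is nonzero, because $\omega(z,0)=-(m-2)\theta(z)^2$.

For $\epsilon\in A[2]$, let $\vartheta_\epsilon$ be the theta function of $\Theta+\epsilon$. By the addition formula \cite[Chapter IV]{Ig}, the suitably normalized products $\vartheta_\epsilon(z+w)\vartheta_\epsilon(z-w)$ are given in the standard basis by $4^g$ mutually orthogonal signed permutation matrices. The skew-symmetric ones correspond to odd $\vartheta_\epsilon$, so
\[
\omega(z,w)=\sum_{\vartheta_\epsilon\text{ odd}}c_\epsilon\,\vartheta_\epsilon(z+w)\vartheta_\epsilon(z-w).
\]
By \eqref{eq: system}, the first derivatives of $\omega$ vanish on the diagonal. Thus $\sum c_\epsilon\vartheta_\epsilon(2z)\,d\vartheta_\epsilon(0)=0$. The functions $\vartheta_\epsilon(2z)$ are linearly independent. So whenever $c_\epsilon\neq0$, the multiplicity of $\Theta$ at $\epsilon$ is odd and at least $3$.

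Let $n$ be the number of such $\epsilon$. We finish with the usual proof of the discrete uncertainty principle. The squared Hilbert--Schmidt norm of $\omega$ is $2^g\sum|c_\epsilon|^2$, and its squared operator norm is at most $n\sum|c_\epsilon|^2$. Hence $2^g\leq n\cdot\operatorname{rank}\omega\leq n(g^2+g+2)$.
\end{proof}

\section{Application: the singular locus}\label{sec: application}

Let $Z$ be as in Theorem \ref{thm: main}, and let $Z'$ be the union of the other connected components of $\{\ta\leq3\}$. We assume that alternative (1) fails, so that $\ta=3$ on $Z\setminus\{x\}$. Then Set-up \ref{setup} applies. Put
\begin{equation}\label{eq: Y}
\tau=\tfrac12(\kappa+\rho),\qquad Y_{ik}=E_{ik}-\delta_{ik}\tau,\qquad h_k=\varphi_j\theta_{jk}.
\end{equation}
Proposition \ref{prop: equation} says that $\pd_iY_{ik}=0$. Differentiating \eqref{eq: kappa} gives
\begin{equation}\label{eq: zeta kappa}
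3\zeta_k\kappa+\pd_k\kappa=\frac{-2h_k-2\theta_j\pd_k\varphi_j+\theta_k\pd_j\varphi_j+\theta\,\pd_k\pd_j\varphi_j}{\theta^3}.
\end{equation}
We study the image of $\zeta_k\kappa$ in $C=M/N$ along $Z\setminus\{0\}$, along $Z'$, and at the origin.

\subsection{Double points}

\begin{lemma}\label{lem: node}
If $h_k(y)\neq0$ for some $k$ at a singular point $y$ of $\Theta$, then $\theta=u_1^2+\dots+u_e^2$ in suitable local coordinates at $y$.
\end{lemma}

\begin{proof}
If we regard $s$ and $\varphi$ as tensors, then \eqref{eq: log} holds in all coordinate systems. By the splitting lemma we may write $\theta=\sum_{a\leq e} u_a^2+q(v)$, where $q$ has order $n\geq3$. Write $q_\mu=\pd q/\pd v_\mu$. Then \eqref{eq: log} becomes
\[
2s_{ab}u_b+s_{a\mu}q_\mu=\varphi_a\theta,\qquad 2s_{\mu b}u_b+s_{\mu\nu}q_\nu=\varphi_\mu\theta .
\]
The hypothesis says that $\varphi(y)$ is not in the kernel of the Hessian, so some $\varphi_a$ is a unit. Differentiating the second equation by $u_a$ and setting $u=0$, we see that $s_{a\mu}|_{u=0}$ has order at least $n-1$. The first equation at $u=0$ then gives $n\geq2n-2$. This forces $q=0$.
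\end{proof}

\subsection{The other components}
Let $C'\subseteq C$ be the largest submodule supported on $Z'$. Near $Z'$ it contains $F_2C$, by (V4).

\begin{lemma}\label{lem: other}
On $A\setminus\{0\}$, the functions $T_{ij}$, $\zeta_kT_{ij}$, $E_{ik}$ and $\rho$ are sections of $N$. Near $Z'$, the function $\zeta_k\kappa$ defines a global section of $C'$, whose class lies in $F_1H^0(C')$.
\end{lemma}

\begin{proof}
Outside $Z'\cup\{0\}$ the first claim is clear, since $\theta^{-2}\in N$ there. By Proposition \ref{prop: away}, the functions $s_{ij}/\theta^3$ define global sections $\sigma_{ij}$ of $F_2C'\otimes\cO_A(-\Theta)$, and locally
\begin{equation}\label{eq: sigma}
\pd_j\sigma_{ij}=-\varphi_i/\theta^3\in F_2C'.
\end{equation}
So each row of $\sigma$ is a cycle of degree $-1$ in $\gr_3^F\DR(C')\otimes\cO_A(-\Theta)$. This complex starts in degree $-2$, because $F_0C'=0$. By \eqref{eq: Saito}, there are global sections $b_{ijk}$ of $F_1C'\otimes\cO_A(-\Theta)$, skew in $j,k$, with $\sigma_{ij}\equiv\pd_kb_{ijk}$ modulo $F_1C'$. Since $\sigma$ is symmetric, $\pd_k(b_{ijk}-b_{jik})\in F_1C'$. Applying \eqref{eq: Saito} to $\gr_2^F\DR(C')$ gives $b_{ijk}=b_{jik}$. A tensor that is symmetric in $i,j$ and skew in $j,k$ is zero. Hence $\sigma_{ij}\in F_1C'$.

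The ideal $J$ annihilates $F_1C'$. So $T_{ij}=\theta\sigma_{ij}$ and $\zeta_kT_{ij}=\theta_k\sigma_{ij}$ vanish in $C$, and therefore so do $E_{ik}$ and $\pd_k\rho=\beta_k$. As $C$ is a torsion sheaf, it has no nonzero horizontal sections, and $\rho\in N$. We also get $\pd_ks_{ij}/\theta^2=\pd_kT_{ij}+2\zeta_kT_{ij}\in N$.

Now consider the sections
\[
\gamma_{jk}=\frac{\pd_k\varphi_j-\frac12\delta_{jk}\,\pd_l\varphi_l}{\theta^2}+2\theta_{kl}\sigma_{lj}
\]
of $F_1C'$. Translation by a period replaces $\theta$, $s_{ij}$, $\varphi_i$ by $e^a\theta$, $e^{2a}s_{ij}$, $e^{2a}(\varphi_i+s_{ij}\pd_ja)$, for an affine function $a$. This changes $\gamma_{jk}$ by a combination of $s_{il}/\theta^2$, $\pd_ps_{il}/\theta^2$, $\varphi_i/\theta^2$ and $J\sigma_{il}$, all of which vanish in $C$. So the $\gamma_{jk}$ are global sections. By \eqref{eq: zeta kappa} and \eqref{eq: sigma}, $3\zeta_k\kappa-\pd_j\gamma_{jk}$ lies in $F_1C'$.
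\end{proof}

\subsection{The origin}
The next lemma explains why dimension five is exceptional.

\begin{lemma}\label{lem: five}
We have $(g-5)\res(\zeta_k\kappa)\in F_1K$.
\end{lemma}

\begin{proof}
The matrix $LY=LTL-\tau L$ is symmetric. So for fixed $j,k$, the vector field $(\zeta_jY_{ik}-\zeta_kY_{ij})\pd_i$ is divergence-free near the origin. Every component of a divergence-free field $v$ has residue zero, since $v_j=\pd_i(z_jv_i)$. Taking the $j$-th component and summing over $j$, we get $\res(\zeta_jY_{jk}-\zeta_kY_{jj})=0$. Now $Y_{jj}=\kappa-g\tau$ and
\[
\zeta_jY_{jk}=\pd_l(T_{jl}\zeta_j\zeta_k)-\zeta_k\kappa-\zeta_k\tau .
\]
Therefore $\zeta_k\bigl((g-1)\tau-2\kappa\bigr)$ has residue zero. In other words,
\[
(g-5)\res(\zeta_k\kappa)=-(g-1)\res(\zeta_k\rho).
\]
Finally $2\zeta_k\rho=\pd_kr/\theta^2-\pd_k\rho$, and $\pd_kr\in\fm=I_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
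Suppose first that some $h_k$ is nonzero at a point $y\in Z\setminus\{0\}$. By Lemma \ref{lem: node}, $\theta$ is locally a sum of $e$ squares, and $e/2=\ta_y=3$. So $Z$ has a component of codimension six. It has none of smaller codimension, by \cite[Corollary 1.4]{SY}. This is alternative (2).

It remains to derive a contradiction from the assumption that all $h_k$ vanish on $Z\setminus\{0\}$. Let $N''\subseteq M$ be the preimage of $C_0$. Then $H^{-1}(N)=H^{-1}(N'')$ and $H^0(N)\subseteq H^0(N'')$. By Lemma \ref{lem: other}, the functions $E_{ik}$, $\kappa$, $\rho$ and $\tau$ are global sections of $N''$. So the vector field $Y_{ik}\pd_i$ has a class $\Upsilon_k\in H^{-1}(N)$. We also write $\Omega_i$ for the class of $T_{ij}\pd_j$ in $H^{-1}(N)$. Since $\zeta_kT_{ij}$ is locally a section of $N''$, we have $\eta_k\Omega_i=[E_{ik}]$. Thus
\begin{equation}\label{eq: relations}
dz_i\,\Upsilon_k=\eta_k\Omega_i-\delta_{ik}[\tau],\qquad \eta_i\Omega_i=[\kappa],\qquad dz_j\,\Omega_i=dz_i\,\Omega_j .
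\end{equation}
In particular $[\kappa]$, $[\tau]$ and $[\rho]$ lie in $H^0(N)$.

\begin{lemma}\label{lem: products}
The classes $\eta_k[\kappa]$ and $\eta_k[\rho]$ lie in $F_1H^1(N)$.
\end{lemma}

\begin{proof}
Let $\psi$ be $\kappa$ or $\rho$. Cover $A$ by small balls $U_0,U_1,\dots$, of which only $U_0$ contains the origin. Choose a branch $\zeta_k^{a}$ of $\zeta_k$ on each $U_a$, taking the odd branch on $U_0$. In the ordered \v Cech--de Rham complex of $N$, the class $[\psi]$ has a representative that differs from $\psi$ only in components involving the index $0$. Its cup product with $\eta_k$ is therefore, up to sign, the cocycle $\bigl((\zeta_k^{b}-\zeta_k^{a})\psi\bigr)_{a<b}$. So $\pm\eta_k[\psi]$ is the image of the global section $\zeta_k\psi$ of $C$ under the connecting map $H^0(C)\to H^1(N)$. It suffices to show that $[\zeta_k\psi]\in F_1H^0(C)$. For $\rho$ this follows from $2\zeta_k\rho=\pd_kr/\theta^2-\pd_k\rho$.

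Now take $\psi=\kappa$. Outside $Z'\cup\{0\}$ we have $F_1C=0$, so $F_2C=\cO\cdot\theta^{-3}$ is annihilated by the reduced ideal of its support, which lies in $Z$. The numerator in \eqref{eq: zeta kappa} vanishes on $Z\setminus\{0\}$ by our assumption. Hence the section $\zeta_k\kappa$ of $C$ is supported on $Z'\cup\{0\}$. The part along $Z'$ is handled by Lemma \ref{lem: other}.

At the origin, the numerator of $\kappa$ in \eqref{eq: kappa} has leading form $(mg-2m^2)f=-mf$. By parity,
\[
\kappa+\tfrac m{m-2}\,\rho=p/\theta^3\qquad\text{with } p\in\fm^{m+2}.
\]
In $H^0(C_0)$, the class of $3\zeta_kp/\theta^3$ equals that of $\pd_kp/\theta^3$, and this lies in $F_2$ by Proposition \ref{prop: origin}. So the part of $[\zeta_k\kappa]$ at the origin lies in $F_2H^0(C_0)$. As $g\neq5$, its image in $K$ lies in $F_1K$ by Lemma \ref{lem: five}. We conclude by Lemma \ref{lem: F1}.
\end{proof}

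We now pass to the cohomology of $P$. There the Hard Lefschetz theorem gives an isomorphism $\ell\colon H^{-1}(P)\to H^1(P)$ that maps $F_j$ onto $F_{j-1}$. By \eqref{eq: relations} and Lemma \ref{lem: products},
\[
\ell\,\Upsilon_k=\eta_i\bigl(\eta_k\Omega_i-\delta_{ik}[\tau]\bigr)=-\eta_k\bigl([\kappa]+[\tau]\bigr)\in F_1H^1(P).
\]
Hence $\Upsilon_k\in F_2H^{-1}(P)$. Using \eqref{eq: relations} again, we find that $\eta_k\Omega_i\equiv\delta_{ik}[\tau]$ modulo $F_1H^0(P)$. We can now compute $\ell\,\Omega_i$ modulo $F_0H^1(P)$ in two ways:
\[
\ell\,\Omega_i=-dz_j\,\eta_j\Omega_i\equiv-dz_i[\tau],\qquad
\ell\,\Omega_i=\eta_j\,dz_i\,\Omega_j=-dz_i\,\eta_j\Omega_j\equiv-g\,dz_i[\tau].
\]
It follows that $\ell\,\Omega_i\in F_0H^1(P)$, and so $\Omega_i\in F_1H^{-1}(P)$. This contradicts Proposition \ref{prop: T}(1) and completes the proof of Theorem \ref{thm: main}. \qed

\begin{proof}[Proof of Corollary \ref{cor: main}]
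Both alternatives in Theorem \ref{thm: main} imply that $Z\neq\{x\}$, which gives (1). For (2), suppose that $\Sing_m(\Theta)$ has a component of codimension at most $2m-1$. Then $\ta<2$ along it, by \cite[Corollary 1.4]{SY}. So it is a single point $x$, with $\mult_x\Theta>g/2$, and $\Theta$ is $2$-Du Bois away from $x$. Theorem \ref{thm: main} gives $\dim\Sing(\Theta)\geq g-6$, contrary to the hypothesis.
\end{proof}

\subsection{A question}
The $2$-Du Bois condition is used to control the Hodge filtration on the component $Z$, but the equations \eqref{eq: system} make sense without it.

\begin{question}
Let $(A,\Theta)$ be an indecomposable p.p.a.v.\ of dimension $g\geq7$ with a point of multiplicity $(g+1)/2$. Does the conclusion of Theorem \ref{thm: equations} always hold? Is it always true that $\dim\Sing(\Theta)\geq g-6$?
\end{question}

\end{document}
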